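\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\size}{\mathsf{Size}}
\newcommand{\mass}{\mathsf{M}}
\newcommand{\Hom}{\mathsf{H}}
\newcommand{\cech}{\check{\mathsf{H}}}
\newcommand{\cc}{\check{\mathscr{C}}}
\newcommand{\ch}{\mathscr{C}_{\mathsf{H}}}
\newcommand{\LC}{\mathscr{L}}
\newcommand{\NC}{\mathscr{N}}
\newcommand{\RC}{\mathscr{R}}
\newcommand{\FC}{\mathscr{F}}
\newcommand{\IC}{\mathbf{I}}
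\newcommand{\fl}[1]{\llbracket #1\rrbracket}
\newcommand{\mr}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{A short proof that the homological and size minimizing\\
Plateau problems have the same infimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Feuvrier and Liu showed that the infimum in Plateau's problem is the same
for \v{C}ech homology, for singular homology, and for the size of flat chains or
integral currents. We give a short proof of these results in their full
generality. It uses one cubical grid and an explicit staircase map in place of
polyhedral complexes adapted to the competitor.
\end{abstract}

\section{Introduction and notation}

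There are several ways to say that a $d$-dimensional surface in $\R^n$ spans a
given boundary. Reifenberg \cite{Re} works with compact sets and asks that
prescribed \v{C}ech homology classes of the boundary vanish in the set. The same
condition can be imposed in singular homology. Federer and Fleming \cite{FF} work
with integral currents, whose area counted without multiplicity is called size.

These definitions give different competitors, so it is natural to compare the
infima. De Pauw \cite{DP} proved that the \v{C}ech problem and the size problem
have the same infimum for smooth boundary curves in $\R^3$. Fang, Feuvrier and Liu
\cite{FFL} treated all dimensions, general coefficients and general integrands.
Their proof, the only one we know in this generality, flattens a competitor onto
its tangent planes and joins the resulting grids by Feuvrier's theorem on
polyhedral complexes of uniform rotundity \cite{Feu}. It then follows the
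rectifiable and unrectifiable parts through successive radial projections. A
second deformation theorem, with control of the size, is needed for chains. The
proof given here needs none of these steps.

Let us fix the notation. Throughout, $1\le d\le n$, and the Hausdorff measure
$\HM^d$ is normalized to agree with Lebesgue measure on $\R^d$. We put
$A^t=\{x:\dist(x,A)<t\}$. A polyhedron is a finite union of compact convex
polytopes. The boundary $B\subseteq\R^n$ is always a nonempty compact Lipschitz
neighborhood retract. After extending the retraction to $\R^n$, we have an open set
$U\supseteq B$, a number $\ell\geq2$ and a map $\rho:\R^n\to\R^n$ with
\begin{equation}\label{eq:rho}
 \Lip(\rho)\le\ell,\qquad \rho|_B=\id_B,\qquad \rho(U)=B.
\end{equation}

A Borel set $E$ with $\HM^d(E)<\infty$ is the disjoint union of a $d$-rectifiable
Borel set $E_{rec}$ and a purely $d$-unrectifiable one $E_{irr}$. Let
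$\mathbf{G}(n,d)$ be the Grassmannian. Given a Borel function
$F:\R^n\times\mathbf{G}(n,d)\to[0,\infty)$ and a function
$\lambda:2^{\R^n}\to[0,\infty)$, we put
\[
 \Phi_{F,\lambda}(E)=\int_{E_{rec}}F(x,\Tan(E_{rec},x))\,d\HM^d(x)
 +\lambda(E_{irr})\HM^d(E_{irr}),
\]
where $\Tan$ is the approximate tangent plane. As in \cite{FFL}, this definition
concerns sets of finite measure; we give all other sets the value $+\infty$.

Let $G$ be an abelian group and $L$ a subgroup of a homology group
$\Hom_{d-1}(B;G)$. A compact set $E\supseteq B$ \emph{spans} $L$ if the inclusion
$i_{B,E}$ induces the zero map on $L$. These sets form the class $\ch(B,G,L)$,
which is written $\cc(B,G,L)$ for \v{C}ech homology $\cech$. The first result is
\cite[Theorem 1.1]{FFL}.

\begin{theorem}\label{thm:hom}
Let $G$ be an abelian group, and suppose that
\begin{itemize}
\item[(H1)] $\Hom_{d-1}(\,\cdot\,;G)$ is a functor from compact subsets of $\R^n$
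and Lipschitz maps to abelian groups;
\item[(H2)] for $V=B$ and for every polyhedron $V\supseteq B$ there is an
isomorphism $h_V:\Hom_{d-1}(V;G)\to\cech_{d-1}(V;G)$, and
$h_V\circ\Hom_{d-1}(i_{B,V})=\cech_{d-1}(i_{B,V})\circ h_B$.
\end{itemize}
If $F$ and $\lambda$ are bounded, then for every subgroup $L$ of $\Hom_{d-1}(B;G)$,
\[
 \inf\{\Phi_{F,\lambda}(E\setminus B):E\in\ch(B,G,L)\}
 =\inf\{\Phi_{F,\lambda}(E\setminus B):E\in\cc(B,G,h_B(L))\}.
\]
\end{theorem}

Singular homology satisfies (H1) and (H2). The statement in \cite{FFL} also
assumes homotopy invariance, compatibility of $h_V$ with $\rho$, and that $F$ is
positive and of Baire class 1. We do not need these assumptions.

Now let $G$ be a discrete normed abelian group, so that $\inf_{g\neq0}|g|>0$. We
use the flat $G$-chains of Fleming \cite{Fl}. The group $\FC_d(\R^n;G)$ is the
completion of the group of polyhedral $d$-chains for the flat norm, whose value at
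$P$ is the infimum of $\mass(A)+\mass(D)$ over polyhedral decompositions
$P=A+\partial D$. Here $\mass$ is the mass. The size of a flat $d$-chain is
\[
 \size(S)=\inf\Big\{\liminf_{m\to\infty}\HM^d(\spt P_m):
 P_m\text{ polyhedral},\ P_m\to S\Big\}.
\]
We write $\LC$ for the Lipschitz images of polyhedral chains, $\RC$ for their
closure in mass, and $\NC$ for the chains with
$\mass(S)+\mass(\partial S)<\infty$. A superscript $c$ means compact support.

A singular chain $c=\sum g_i\sigma_i$ with Lipschitz simplices
$\sigma_i:\Delta\to\R^n$ determines the Lipschitz chain
$\fl{c}=\sum(\sigma_i)_\sharp(g_i\Delta)$, and $\partial\fl{c}=\fl{\partial c}$.
If $\HM^d(B)=0$, every flat $(d-1)$-cycle $T$ supported in $B$ equals $\fl{z}$ for
some Lipschitz singular cycle $z$ in $B$; see Lemma \ref{le:rep}. We write
$\cc(B,G,T)$ for the class of sets spanning the group generated by the \v{C}ech
class of $z$. Our arguments apply to every choice of $z$. The next two results are
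\cite[Theorem 1.2 and Corollary 1.3]{FFL}.

\begin{theorem}\label{thm:size}
Suppose that $\HM^d(B)=0$ and that $G$ is a discrete normed abelian group. Let
$\mathscr{S}\in\{\LC,\NC,\RC,\FC,\NC^c,\RC^c,\FC^c\}$, and let
$T\in\mathscr{S}_{d-1}(\R^n;G)$ be a cycle supported in $B$. Then
\[
 \inf\{\size(S):S\in\mathscr{S}_d(\R^n;G),\ \partial S=T\}
 =\inf\{\HM^d(E):E\in\cc(B,G,T)\}.
\]
\end{theorem}

For currents, $\IC$ and $\RC$ denote the integral and the rectifiable currents
with compact support, and $\IC^{loc}$ and $\RC^{loc}$ their local versions
\cite[4.1.24]{Fed}. The size of such a current $S$ is its \emph{Hausdorff size},
the infimum of $\HM^d(M)$ over Borel sets $M$ with $S\mr M=S$.

\begin{corollary}\label{co:cur}
Suppose that $\HM^d(B)=0$. Let $\mathscr{S}\in\{\IC,\RC,\IC^{loc},\RC^{loc}\}$,
and let $T\in\mathscr{S}_{d-1}(\R^n)$ be a cycle supported in $B$. Then
\[
 \inf\{\size(S):S\in\mathscr{S}_d(\R^n),\ \partial S=T\}
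 =\inf\{\HM^d(E):E\in\cc(B,\Z,T)\}.
\]
\end{corollary}

The idea of the proof is that a competitor $E$ need not be made polyhedral. It has
polyhedral neighborhoods, and on these all notions of spanning agree. So it
suffices to map a neighborhood of $E$ into the union of $E$ and a set of small
measure. Most of the rectifiable part of $E$ stays where it is, and a crude
estimate is enough for the rest. This is done in Section \ref{sec:def}, which is
all that Theorem \ref{thm:hom} requires. Section \ref{sec:flat} turns chains into
sets directly from the definition of size, Section \ref{sec:cur} deals with
currents of unbounded support, and Section \ref{sec:inf} concludes.

Several ingredients come from earlier work. Averaging over the position of a grid
goes back to \cite{FF}. Lemma \ref{le:stair} is a version for sets of White's
observation \cite{W1} that the deformation of a chain depends only on its
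intersections with the dual skeleton. Retracting onto a cubical skeleton
coordinate by coordinate is also a familiar device. The construction closest to
Theorem \ref{thm:def} is due to De Rosa and Kolasi\'nski \cite[Section 5]{DK}. To
remove the unrectifiable part of a set, they keep finitely many compact pieces of
graphs fixed, deform by radial projections away from them, and then project near
each piece. We follow this scheme, with Lemma \ref{le:stair} in place of the radial
projections, and apply it to a whole neighborhood. From \cite{FFL} we keep three
ideas: changing the homology theory on a polyhedron, correcting a boundary by a
chain of small mass, and cutting off the retraction $\rho$. No result of
\cite{FFL} or \cite{DK} is used.

\section{Deformation of a neighborhood}\label{sec:def}

Besides Kirszbraun's extension theorem \cite[2.10.43]{Fed}, we use three classical
facts about a Borel set $A\subseteq\R^n$ with $\HM^d(A)<\infty$.
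\begin{itemize}
\item[(R1)] If $A$ is purely $d$-unrectifiable, its orthogonal projection on
almost every $d$-plane is $\HM^d$-null. This is the Besicovitch--Federer theorem
\cite[Theorem 18.1]{Ma}.
\item[(R2)] If $\pi:\R^n\to\R^d$ is an orthogonal projection, then
$\int\card(A\cap\pi^{-1}(y))\,dy\le\HM^d(A)$; see \cite[2.10.11]{Fed}.
\item[(R3)] If $A$ is $d$-rectifiable, then up to a null set it is covered by
countably many $C^1$ submanifolds of dimension $d$ \cite[3.2.29]{Fed}, hence by
countably many graphs of $1$-Lipschitz maps $P\to P^\perp$ with
$P\in\mathbf{G}(n,d)$.
\end{itemize}

\begin{lemma}\label{le:stair}
Let $X\subseteq\R^n$ be compact with $\HM^d(X)<\infty$, and let $t>0$. There are
an open set $W\supseteq X$ and a Lipschitz map $f:\R^n\to\R^n$ such that
\[
 \|f-\id\|_\infty\le t\qquad\text{and}\qquad
 \HM^d(f(W))\le\tbinom nd\HM^d(X_{rec}).
\]
\end{lemma}

\begin{proof}
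For $I\subseteq\{1,\dots,n\}$ let $\pi_I:\R^n\to\R^I$ be the coordinate
projection. By (R1) we may rotate the coordinates so that $\pi_I(X_{irr})$ is null
whenever $|I|=d$. Put $\delta=t/\sqrt n$, and for $a\in[0,\delta)^n$ put
\[
 N_I(a)=\card\{x\in X: x_i\in a_i+\delta\Z\text{ for all }i\in I\}.
\]
The mean value of $N_I$ is $\delta^{-|I|}\int\card(X\cap\pi_I^{-1}(y))\,dy$. If
$|I|>d$ this is zero, because $\pi_I(X)$ is Lebesgue null. If $|I|=d$ it is at
most $\delta^{-d}\HM^d(X_{rec})$, by (R2). Hence there is an $a$ with
\begin{equation}\label{eq:count}
 N_I(a)=0\ \text{ for }|I|>d,\qquad
 \sum_{|I|=d}N_I(a)\le\tbinom nd\delta^{-d}\HM^d(X_{rec}).
\end{equation}
After a translation, $a=0$. For $u\in\R$ and $x\in\R^n$ define
\[
 q(u)=\begin{cases}
 [u-\frac\delta2,u+\frac\delta2],&u\in\delta\Z,\\
 \{(k+\frac12)\delta\},&k\delta<u<(k+1)\delta,\ k\in\Z,
 \end{cases}
 \qquad Q(x)=\prod_{i=1}^n q(x_i).
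\]
Then $Q(x)$ is a cube of side $\delta$ whose dimension is the number of
coordinates of $x$ in $\delta\Z$. Since $X$ is bounded, $Q=\bigcup_{x\in X}Q(x)$
is a finite union of cubes. By \eqref{eq:count} they have dimension at most $d$,
and $\HM^d(Q)\le\binom nd\HM^d(X_{rec})$.

For $0<\eta<\delta/2$ let $s_\eta:\R\to\R$ be the continuous staircase which, for
each $k\in\Z$, equals $(k+\frac12)\delta$ on $[k\delta+\eta,(k+1)\delta-\eta]$ and
is affine on $[k\delta-\eta,k\delta+\eta]$. The map
\[
 f_\eta(x)=(s_\eta(x_1),\dots,s_\eta(x_n))
\]
is Lipschitz and moves points by at most $t$. Observe that if $u_j\to u$ and
$\eta_j\to0$, then $s_{\eta_j}(u_j)\in q(u)$ for large $j$.

We claim that $f_\eta(X^\eta)\subseteq Q$ for some $\eta$. Otherwise there are
$\eta_j\to0$ and $y_j\in X^{\eta_j}$ with $f_{\eta_j}(y_j)\notin Q$. Along a
subsequence $y_j\to x\in X$, and the observation gives $f_{\eta_j}(y_j)\in Q(x)$
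for large $j$, a contradiction. Take $f=f_\eta$ and $W=X^\eta$.
\end{proof}

\begin{theorem}\label{thm:def}
Let $E\supseteq B$ be compact with $\HM^d(E\setminus B)<\infty$, and put
$R=(E\setminus B)_{rec}$. For every $\varepsilon>0$ there are an open set
$O\supseteq E$ and a Lipschitz map $\varphi:\R^n\to\R^n$ such that
\[
 \varphi|_B=\id_B\qquad\text{and}\qquad
 \HM^d\big(\varphi(O)\setminus(B\cup R)\big)\le\varepsilon.
\]
\end{theorem}

\begin{proof}
Put $\varepsilon'=\varepsilon/(1+\ell^d\binom nd)$, with $\ell$ as in
\eqref{eq:rho}. By (R3) and inner regularity, there are disjoint compact sets
$K_1,\dots,K_m\subseteq R$, each $K_i$ contained in a $1$-Lipschitz graph
$\Gamma_i$, which cover $R$ up to measure $\varepsilon'$. Let
$\rho_i:\R^n\to\Gamma_i$ be the vertical projection onto the graph. Put $K_0=B$,
$\rho_0=\rho$ and $A=K_0\cup\dots\cup K_m$. Each $\rho_i$ is $\ell$-Lipschitz and
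fixes $K_i$ pointwise, so
\[
 \rho_i(x)\in K_i^{2\ell t}\quad\text{and}\quad|\rho_i(x)-x|\le2(\ell+1)t
 \qquad\text{for }x\in K_i^{2t}.
\]
Choose $t>0$ so small that $B^{2t}\subseteq U$, that the sets
$K_0^{2t},\dots,K_m^{2t}$ are at mutual distance at least $4(\ell+1)t$, and that
\[
 \sum_{i=1}^m\HM^d\big((\Gamma_i\cap K_i^{2\ell t})\setminus K_i\big)
 \le\varepsilon'.
\]
The last choice is possible because these sets have finite measure and decrease to
the empty set as $t\to0$.

Define $r=\rho_i$ on $K_i^{2t}$. If $x$ and $y$ lie in different sets $K_i^{2t}$,
then
\[
 |r(x)-r(y)|\le|x-y|+4(\ell+1)t\le2|x-y|.
\]
Thus $r$ is $\ell$-Lipschitz on $A^{2t}$, and we extend it to an $\ell$-Lipschitz
map of $\R^n$. It fixes $A$ pointwise, and
$\HM^d(r(A^{2t})\setminus A)\le\varepsilon'$.

The compact set $X=E\setminus A^t$ has finite measure, and
$\HM^d(X_{rec})\le\HM^d(R\setminus A)\le\varepsilon'$. Take $W$ and $f$ from
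Lemma \ref{le:stair}, and put
\[
 g(x)=x+\min\{1,\dist(x,A)/t\}\,(f(x)-x),\qquad
 \varphi=r\circ g,\qquad O=A^t\cup W.
\]
The map $g$ is Lipschitz, fixes $A$ pointwise, sends $A^t$ into $A^{2t}$, and
equals $f$ outside $A^t$. Hence $\varphi$ fixes $A$ pointwise and
$\varphi(O)\subseteq r(A^{2t})\cup r(f(W))$. Therefore
\[
 \HM^d(\varphi(O)\setminus A)\le\varepsilon'+\ell^d\tbinom nd\varepsilon'
 =\varepsilon.
\]
Since $B\subseteq A\subseteq B\cup R$, the theorem follows.
\end{proof}

\begin{remark}
For discontinuous integrands it matters that the pieces $K_i$ are not flattened.
Let $d<n$, let $\Sigma$ be a round $d$-sphere, and let $F$ equal $\kappa\in(0,1)$
on $\Sigma$ and $1$ elsewhere. This $F$ is of Baire class 1. A $d$-dimensional
polyhedron meets $\Sigma$ in a null set. So a small deformation of $\Sigma$ into
such a polyhedron has energy equal to its area, which is bounded below
independently of $\kappa$, whereas $\Sigma$ has energy $\kappa\HM^d(\Sigma)$. The
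estimate in \cite[Theorem 2.6(4)]{FFL} therefore requires a stronger assumption on
$F$. Our proof shows that \cite[Theorem 1.1]{FFL} nevertheless holds as stated.
\end{remark}

\section{Flat $G$-chains}\label{sec:flat}

In this section $\HM^d(B)=0$ and $G$ is a discrete normed abelian group. We use
the basic properties of supports and Lipschitz images of flat chains \cite{Fl}. In
particular, a flat chain with compact support is a limit of polyhedral chains
lying in any given neighborhood of that support. We quote two results of White.
The first serves only to attach a homology class to a flat cycle.
\begin{itemize}
\item[(F1)] A flat cycle with compact support in an open set is of the form
$Z+\partial Q$, where $Z$ is a polyhedral cycle, $Q$ is a flat chain, and both
have compact support in that open set. A flat $d$-chain supported in a compact
$\HM^d$-null set is zero. See \cite[Sections 1 and 3]{W1}.
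\item[(F2)] The size of a flat $d$-chain $S$ of finite mass equals its Hausdorff
size \cite[Section 8]{W2}. In particular $\size(S)\le\HM^d(\spt S)$.
\end{itemize}
We also use two standard facts from topology.
\begin{itemize}
\item[(T1)] There is a natural homomorphism from singular to \v{C}ech homology. On
polyhedra it is an isomorphism, and both theories agree with simplicial homology
\cite{ES,Mar}.
\item[(T2)] If a Lipschitz singular cycle bounds in an open subset of $\R^n$, it
bounds a Lipschitz singular chain there. (Subdivide a filling finely and replace
each simplex by the affine one with the same vertices. The chain homotopies for
subdivision and straightening take Lipschitz chains to Lipschitz chains.)
\end{itemize}
By ordering vertices, we regard a simplicial chain both as a polyhedral chain and
as a singular chain.

\begin{lemma}\label{le:rep}
Every flat $(d-1)$-cycle $T$ supported in $B$ equals $\fl{z}$ for some Lipschitz
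singular cycle $z$ in $B$.
\end{lemma}

\begin{proof}
Write $T=Z+\partial Q$ in $U$, as in (F1). The $d$-chain $\rho_\sharp Q$ is
supported in $B$, so it vanishes. Thus $T=\rho_\sharp T=\rho_\sharp Z$.
Triangulate $Z$ and compose its simplices with $\rho$.
\end{proof}

In \cite[Section 5]{FFL} the \v{C}ech class of $T$ is defined through a Lipschitz
cycle homologous to $T$ in $B$. By (F1) such a cycle equals $T$, so our definition
of $\cc(B,G,T)$ agrees with the one used there.

\begin{lemma}\label{le:fill}
Let $z$ be a Lipschitz singular $(d-1)$-cycle in $B$, and let $S$ be a flat chain
of finite size with $\partial S=\fl{z}$. For all $\delta,\varepsilon>0$ there is a
polyhedron $X$ such that $\HM^d(X)\le\size(S)+\varepsilon$ and $z$ bounds a
singular chain in $B^\delta\cup X$.
\end{lemma}

\begin{proof}
Choose a triangulated polyhedron $K$ with $B\subseteq K\subseteq B^\delta$, and a
simplicial cycle $Z$ homologous to $z$ in $K$. By (T2), $z-Z=\partial c$ for a
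Lipschitz singular chain $c$ in $B^\delta$. Choose polyhedral chains
$Q_m\to\fl{c}$ supported in $B^\delta$.

Let $p$ be the nearest point projection onto a closed cube $C\supseteq B^\delta$.
It is piecewise affine and $1$-Lipschitz. Applying $p_\sharp$ to a sequence
realizing $\size(S)$, we obtain polyhedral chains $P_m$ in $C$ with
\[
 \partial P_m\to\fl{z},\qquad
 \limsup_{m\to\infty}\HM^d(\spt P_m)\le\size(S).
\]
The polyhedral cycles $Y_m=Z+\partial Q_m-\partial P_m$ lie in $C$ and tend to
zero in the flat norm. So $Y_m=A_m+\partial D_m$, with $A_m$ and $D_m$ polyhedral
and $\mass(A_m)+\mass(D_m)\to0$. Applying $p_\sharp$ again, we may assume that
$A_m$ lies in $C$. If $d=1$, then $A_m=0$ for large $m$ because $G$ is discrete.
If $d\ge2$, the cycle $A_m$ bounds a cone of mass at most $\diam(C)\mass(A_m)$. In
both cases, for large $m$ we have $Y_m=\partial R_m$ with $R_m$ polyhedral and
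$\mass(R_m)\to0$. Since $G$ is discrete, $\HM^d(\spt R_m)\to0$ as well.

For large $m$, the set $X=\spt P_m\cup\spt R_m$ satisfies the required estimate,
and
\[
 Z=\partial(P_m+R_m-Q_m).
\]
After a common subdivision this is an identity of simplicial chains in the
polyhedron $K\cup\spt Q_m\cup X$. Hence $Z$, and with it $z$, bounds in
$B^\delta\cup X$.
\end{proof}

\begin{proposition}\label{prop:set}
Let $z$ and $S$ be as in Lemma \ref{le:fill}. For every $\varepsilon>0$ there is a
compact set $E\supseteq B$ such that $\HM^d(E)\le\size(S)+\varepsilon$ and $z$
bounds a singular chain in $E$.
\end{proposition}

\begin{proof}
Fix an integer $k\geq1$, and choose $\delta>0$ with $B^{2^k\delta}\subseteq U$.
Take $X$ from Lemma \ref{le:fill} with this $\delta$ and with error $1/k$. The $k$
shells $B^{2s}\setminus B^s$, for $s=\delta,2\delta,\dots,2^{k-1}\delta$, are
disjoint. So for one of these values of $s$,
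\[
 \HM^d\big(X\cap(B^{2s}\setminus B^s)\big)\le\HM^d(X)/k.
\]
Put
\[
 \theta(x)=\min\{1,\max\{0,2-\dist(x,B)/s\}\},\qquad
 \psi(x)=x+\theta(x)(\rho(x)-x).
\]
We have $\Lip(\theta)\le1/s$ and $\Lip(\rho-\id)\le\ell+1$, while
$|\rho-\id|\le2(\ell+1)s$ wherever $\theta\ne0$. Thus $\Lip(\psi)\le3\ell+4$.
Moreover $\psi(B^s)=B$, and $\psi$ is the identity on $B$ and outside $B^{2s}$.
Therefore $z$ bounds in the compact set $E=\psi(B^\delta\cup X)=B\cup\psi(X)$, and
\[
 \HM^d(E)\le\Big(1+\frac{(3\ell+4)^d}{k}\Big)\Big(\size(S)+\frac1k\Big).
\]
It remains to take $k$ large.
\end{proof}

\section{Currents}\label{sec:cur}

It is classical that integral currents are the same as normal flat $\Z$-chains
with compact support, with the same boundaries and mass measures; see \cite{Fl}
and \cite[4.1.24, 4.2.16--4.2.22]{Fed}. By (F2) the two notions of size agree on
them. A locally rectifiable current may have infinite mass, so we first cut it
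off.

\begin{lemma}\label{le:cut}
Let $S\in\RC^{loc}_d(\R^n)$ with $\partial S\in\IC_{d-1}(\R^n)$, and let
$0<\varepsilon<1$. There is $S'\in\IC_d(\R^n)$ with $\partial S'=\partial S$ and
$\size(S')\le\size(S)+\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $S$ is carried by a $d$-rectifiable Borel set $M$ with
$\HM^d(M)=\size(S)<\infty$. Put $M_r=M\cap\{|x|=r\}$. By slicing
\cite[4.2.1, 4.3.8]{Fed}, for almost every large $r$ the current
$S_r=S\mr\{|x|<r\}$ is integral, and the cycle $T_r=\partial S_r-\partial S$ is
carried by the $(d-1)$-rectifiable set $M_r$. The coarea formula gives
$\int_0^\infty\HM^{d-1}(M_r)\,dr\le\HM^d(M)$. Since $1/r$ is not integrable at
infinity, we can choose such an $r\ge1$ with $r\HM^{d-1}(M_r)<\varepsilon$.

If $d=1$, then $M_r$ is empty and we take $S'=S_r$. If $d\ge2$, we subtract from
$S_r$ the cone over $T_r$ with vertex $0$. This cone is an integral current with
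boundary $T_r$, and its size is at most $\frac rd\HM^{d-1}(M_r)<\varepsilon$.
\end{proof}

\section{Equality of the infima}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By functoriality, each of the classes $\ch(B,G,L)$ and $\cc(B,G,h_B(L))$ is stable
under passing to a larger compact set, and under Lipschitz maps that fix $B$
pointwise. By (H2), the two classes contain the same polyhedra.

Let $E$ belong to one of the classes, with $\HM^d(E\setminus B)<\infty$. Given
$\varepsilon>0$, take $R$, $O$ and $\varphi$ from Theorem \ref{thm:def}. Let $V$ be
a finite union of closed cubes with $E\subseteq V\subseteq O$. Then $V$ belongs to
both classes, and hence so does $\varphi(V)$.

The set $Y=\varphi(V)\setminus B$ satisfies $\HM^d(Y\setminus R)\le\varepsilon$,
so it has finite measure. The set $Y_{irr}\cap R$ is null, and $Y_{rec}$ and $R$
have the same approximate tangent plane at almost every point of their
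intersection. If $b$ is an upper bound for $F$ and $\lambda$, it follows that
\[
 \Phi_{F,\lambda}(Y)\le\int_RF(x,\Tan(R,x))\,d\HM^d(x)+b\,\HM^d(Y\setminus R)
 \le\Phi_{F,\lambda}(E\setminus B)+b\varepsilon.
\]
This proves both inequalities between the infima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Write $T=\fl{z}$ as in Lemma \ref{le:rep}. By (T1), a compact set $E\supseteq B$
in which $z$ bounds a singular chain belongs to $\cc(B,G,T)$. So Proposition
\ref{prop:set} gives the inequality $\ge$.

Conversely, let $E\in\cc(B,G,T)$ have finite measure. Given $\varepsilon>0$, take
$O$ and $\varphi$ from Theorem \ref{thm:def}, and a polyhedron $V$ with
$E\subseteq V\subseteq O$. The \v{C}ech class of $z$ vanishes in $V$. By (T1) and
(T2), $z=\partial c$ for a Lipschitz singular chain $c$ in $O$. The chain
$S=\varphi_\sharp\fl{c}$ is a Lipschitz chain, so it belongs to each of the seven
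classes. Its boundary is $T$, because $\varphi$ fixes $B$ pointwise. By (F2),
\[
 \size(S)\le\HM^d(\varphi(O))\le\HM^d(E)+\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:cur}]
In all four cases $T$ is an integral cycle, and Lemma \ref{le:cut} shows that the
four infima of the size are equal. The case $\mathscr{S}=\IC$ is Theorem
\ref{thm:size} for the class $\NC^c$ and the group $\Z$.
\end{proof}

\end{document}
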